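# Unit roots and cointegration in high-dimensional sparse regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $s$-sparse linear regression on $p\gg n$ time series that may be stationary, integrated or cointegrated in an unknown way, and that may respond to past errors. Stochastic trends disturb such a regression much as dense latent confounders do, and we absorb them with the ridge-penalised component of a LAVA estimator. Fitting this component backwards in time yields a convex programme whose solution has $\ell_2$ error of order $\sqrt{s\log (p)/n}$ once $n\gtrsim s\log p$. This rate is minimax optimal and uniform over the coefficients, and it needs no condition on the number, sparsity or strength of the cointegrating relations. In the same setting the Lasso can have $\ell_1$ error at least $n^{-1/4}/\log n$, however it is tuned. Without cointegration, a larger ridge penalty gives the $\ell_2$ rate $s\log(p)/n$, which we show is also minimax. We apply the results to estimation and Granger causality testing in sparse vector autoregressions with unit roots.

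## 1 Introduction

Prices, output and many other series used as predictors do not revert to a fixed level, although certain linear combinations of them do. These cointegrating combinations often carry the predictive signal (Engle and Granger, 1987; Johansen, 1991). When there are more series than time points, classical tests cannot find them in advance. We therefore work directly with the regression in levels,
$$Y_t=X_t^\top\beta^0+\varepsilon_t,\qquad t=1,\dots,n.\tag{1}$$
Here $\beta^0\in\mathbb R^p$ has at most $s$ non-zero entries, the errors are martingale differences, and $X_t$ may depend on earlier errors. The leading example is one equation of the vector autoregression (VAR)
$$x_t=A_1x_{t-1}+\dots+A_Lx_{t-L}+w_t .\tag{2}$$
For stable systems, the Lasso estimates $\beta^0$ at the rate $\sqrt{s\log(p)/n}$ (Basu and Michailidis, 2015; Kock and Callot, 2015), but the bounds degenerate as a root approaches one. Wijler (2022) and Mei and Shi (2024) treated unit root predictors, and the former asked what happens under multiple cointegrating relations. To our knowledge it has remained open whether a tractable estimator keeps the stationary rate, uniformly in $\beta^0$, when cointegration is allowed.

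A small example shows the difficulty. Let all $g_{tj}$ and $\varepsilon_t$ be independent standard Gaussians, and set
$$X_{tj}=\sum_{u\le t}g_{uj}\quad(j\ge2),\qquad X_{t1}=X_{t2}+g_{t1},\qquad \beta^0=(1,-1,0,\dots,0)^\top.\tag{3}$$
Write $\mathbf X\in\mathbb R^{n\times p}$, $\mathbf Y$ and $\boldsymbol\varepsilon$ for the stacked data. The usual Lasso penalty must exceed $\|\mathbf X^\top\boldsymbol\varepsilon\|_\infty/n$, which does not tend to zero. Yet the curvature $\|\mathbf X\beta^0\|_2^2/n$ is only about one, so such a penalty causes a bias that never vanishes. Differencing both sides of (1) is not a general remedy, since in an autoregression $X_t-X_{t-1}$ is correlated with $\varepsilon_t-\varepsilon_{t-1}$.

The trouble comes from the very large singular values of $\mathbf X$ at low frequencies, to which most columns contribute. Dense latent confounding produces a similar spectrum. There the remedy is the LAVA estimator of Chernozhukov et al. (2017), which fits $\mathbf X\beta$ together with a ridge-penalised dense term (Ćevid et al., 2020). Wang and Shah (2025) showed that this term need not have a population target. It can instead be compared with a random oracle, namely the dense fit obtained when $\beta$ is held at $\beta^0$. We view stochastic trends as analogous to such confounders. Our instrumental variable estimator can be written in LAVA form, and a similar oracle appears in the proof of Lemma 12(iii).

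### 1.1 Our contributions

Section 2 introduces *one-sided LAVA*, in which the dense term is fitted in a single backward pass. The resulting score is a martingale. It is also a monotone function of $\beta$ for every data set, so the estimator can be computed by convex quadratic programming.

Our main result, Theorem 2 in Section 3, gives the rate $\sqrt{s\log(p)/n}$. It asks only that each predictor be integrated of order at most one, and that no linear combination of the predictors be almost perfectly forecastable. The same theorem gives the rate $s\log(p)/n$ for unit root predictors without cointegration. We prove matching lower bounds for both rates, and show that the Lasso is polynomially slower in example (3). We then treat prediction, VARs and higher orders of integration.

Section 4 gives confidence intervals and tests that are valid whatever the cointegration structure. Section 5 proves the restricted eigenvalue bound on which these results rest. All proofs are in the supplementary material.

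We do not know whether our prediction rate under cointegration, or our rates for higher orders of integration, can be improved in polynomial time. Roots on the unit circle other than $1$ are not covered.

### 1.2 Related literature

For unit root predictors without cointegration, Mei and Shi (2024, Theorem 1) bound the $\ell_2$ error of the Lasso by $s^{3/2}(\log p)^{2+a}/n$ and its squared prediction error by $s^2(\log p)^{3+2a}/n$, where $a$ reflects serial dependence. We obtain $s\log(p)/n$ for both, although they allow heavier tails and serially correlated errors. They also study the standardised Lasso with cointegrated predictors, relative to a pseudo-true coefficient vector that vanishes on those predictors. Gao et al. (2024) develop inference for mixtures of stationary and local-to-unity predictors. Liang and Schienle (2019) and Smeekes and Wijler (2021) treat cointegration when $p$ is small relative to $n$.

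The closest work is Chen et al. (2026). They identify cointegration as the unresolved case when $p>n$, contrast the Lasso with folded concave penalties, and prove an oracle property for the latter. Such a property includes exact support recovery and so must exclude small non-zero coefficients. Our bounds hold for all sparse $\beta^0$ and for every solution of a convex programme. This comparison concerns the form of the guarantees, and we do not claim that the technical conditions are nested.

Hecq et al. (2023) test Granger causality in non-stationary VARs under high-level assumptions, including a first-stage squared prediction error of $o(n^{-1/2})$. Theorem 5 proves a bound of that kind. In system identification, Simchowitz et al. (2018) handle marginal stability when $n\gtrsim p$, while the sparse theory of Fattahi et al. (2019) requires stability.

Several of our ingredients are known. The instruments that our estimator implicitly uses are the IVX instruments of Phillips and Magdalinos (2009), and removing a nuisance term by forward averaging goes back at least to Arellano and Bover (1995). The positivity in Lemma 11 is a summation by parts familiar from unit root theory and adaptive control (Phillips, 1987; Ljung, 1977). Lasso fixed points and their complementarity formulation appear in Kolter and Ng (2009) and Johns et al. (2010); see also Juditsky and Nemirovski (2019). Our observation is that this positivity makes the instruments strong in every sparse direction, so that cointegration never has to be modelled.

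## 2 One-sided LAVA

Let $B$ be the $n\times n$ backshift matrix, so $(Bu)_t=u_{t-1}$ with $u_0=0$, and let $\nabla:=I-B$. Correspondingly, set $X_t:=0$ for $t\le0$. We write $\mathbf X_j$ for the $j$th column of $\mathbf X$, and $\|u\|_n^2:=\|u\|_2^2/n$.

When the columns of $\mathbf X$ are independent random walks, $\mathbf X\mathbf X^\top/p$ converges to $\nabla^{-1}\nabla^{-\top}$ as $p\to\infty$. A ridge penalty on dense coefficients then amounts to a penalty on the increments of the fitted dense term $b\in\mathbb R^n$. This suggests adding an $\ell_1$ penalty on $\beta$ to
$$\sum_{t=1}^n\big\{(Y_t-X_t^\top\beta-b_t)^2+h(b_t-b_{t+1})^2\big\},\qquad b_{n+1}:=0,\tag{4}$$
where $h\in\mathbb N$ is the ridge parameter.

Minimising (4) jointly over $b$ introduces a bias. The profiled score at $\beta^0$ is $\mathbf X^\top Q\boldsymbol\varepsilon$ with $Q=I-(I+h\nabla\nabla^\top)^{-1}$, which pairs each error with *future* predictors. If $X_{tj}=\sum_{u<t}\varepsilon_u$, its $j$th component has mean $(\mathbf 1^\top Q\mathbf 1-\operatorname{tr}Q)/2$, which is of order $n$ for fixed $h$.

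We therefore minimise one summand of (4) at a time, for $t=n,\dots,1$:
$$b_t(\beta):=\arg\min_{b\in\mathbb R}\big\{(Y_t-X_t^\top\beta-b)^2+h(b-b_{t+1}(\beta))^2\big\}.$$
For $\lambda_1>0$, a *one-sided LAVA estimator* is any $\hat\beta$ satisfying
$$\hat\beta\in\arg\min_{\beta\in\mathbb R^p}\Big\{\tfrac12\|\mathbf Y-b(\hat\beta)-\mathbf X\beta\|_n^2+\lambda_1\|\beta\|_1\Big\}.\tag{5}$$
The recursion reads $(I+h\nabla^\top)b(\beta)=\mathbf Y-\mathbf X\beta$. Define
$$M_h:=(I+h\nabla)^{-1},\qquad \mathbf Z:=(I-M_h)\mathbf X=hM_h\nabla\mathbf X,\qquad \psi(\beta):=\mathbf Z^\top(\mathbf Y-\mathbf X\beta)/n .$$
The optimality conditions of the Lasso show that (5) is equivalent to
$$\psi(\hat\beta)\in\lambda_1\,\partial\|\hat\beta\|_1.\tag{6}$$
Since $M_h$ is lower triangular, the $t$th row of $\mathbf Z$ involves only $X_1,\dots,X_t$. The matrix $\mathbf Z^\top\mathbf X$ is not symmetric, but we have the following.

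**Proposition 1.** *For all data and all $v\in\mathbb R^p$,*
$$v^\top\mathbf Z^\top\mathbf Xv\ge\|\mathbf Zv\|_2^2.\tag{7}$$
*Solutions of (6) exist, and they are exactly the minimisers of the convex programme*
$$\min_{\beta}\ \lambda_1\|\beta\|_1-\beta^\top\psi(\beta)\quad\text{subject to}\quad\|\psi(\beta)\|_\infty\le\lambda_1.\tag{8}$$

Splitting $\beta$ into positive and negative parts makes (8) a convex quadratic programme, which can be solved in polynomial time.

## 3 Estimation and prediction guarantees

We write $a\lesssim b$ if $a\le Cb$ for some $C$ depending only on quantities declared to be constants. An arbitrary constant $m\in\mathbb N$ is fixed throughout, and *with high probability* means with probability at least $1-Cp^{-m}$. Let $S$ be the support of $\beta^0$ and let $s\ge\max(|S|,1)$. We take $p\ge n\geq 2$. For smaller $p$, the upper bounds hold with $n$ in place of $p$ in all logarithms and probabilities.

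**Assumption 1.** There are a filtration $(\mathcal F_t)$ and a constant $\sigma$ such that $X_t$ is $\mathcal F_{t-1}$-measurable, $\varepsilon_t$ is $\mathcal F_t$-measurable, and $\mathbb E(e^{a\varepsilon_t}\mid\mathcal F_{t-1})\le e^{a^2\sigma^2/2}$ for all $a\in\mathbb R$.

**Assumption 2.** There is a constant $\sigma_x$ such that $\mathbb E\exp(u^\top\nabla\mathbf X_j)\le\exp(\sigma_x^2\|u\|_2^2/2)$ for all $j$ and all $u\in\mathbb R^n$.

For centred stationary Gaussian increments, Assumption 2 holds when their spectral density is bounded. It concerns one predictor at a time and says nothing about their joint behaviour.

**Assumption 3** (horizon $h$). There are constants $c_0\in(0,1]$ and $\ell\in\mathbb N$ such that, for all unit vectors $v$ and all $\ell h<t\le n$,
$$\mathbb P\big(|v^\top(X_t-X_{t-h})|\ge c_0\sqrt h\;\big|\;X_1,\dots,X_{t-\ell h}\big)\ge c_0 .$$

The case $h=1$ is our main concern. It asks only for non-degenerate innovations, and it permits any pattern of stationarity and cointegration. For large $h$, the assumption says that every linear combination diffuses like a random walk for $h$ steps, which excludes cointegration. Section 5 verifies both cases for VARs.

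**Theorem 2.** *Suppose Assumptions 1–3 hold, with horizon equal to the ridge parameter $h$. Let $\lambda_1=c_{\lambda_1}\sqrt{h\log(p)/n}$ for a sufficiently large constant $c_{\lambda_1}$. There is a constant $c>0$ such that, if $hs\log p\le cn$, then with high probability every solution of (5) satisfies*
$$\|\hat\beta-\beta^0\|_2\lesssim\sqrt{\frac{s\log p}{nh}}\qquad\text{and}\qquad\|\hat\beta-\beta^0\|_1\lesssim s\sqrt{\frac{\log p}{nh}} .$$

With $h=1$ these are the familiar rates for independent data, and the tuning requires no knowledge of $s$ or of the cointegration structure. In this case linear trends with bounded slopes are also allowed. An intercept and an arbitrary starting value can be handled by using the predictors $(\sqrt n,\,X_t-X_1)$; see Section B.

For unit root predictors without cointegration, we may take $h=\lfloor cn/(s\log p)\rfloor$, which gives $\|\hat\beta-\beta^0\|_2\lesssim s\log(p)/n$. This choice does depend on $s$. The next result shows that none of these rates can be improved.

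**Proposition 3.** *Let $s\le p^{1-\gamma}$ for a constant $\gamma>0$, let $p$ be sufficiently large, and let $\boldsymbol\varepsilon\sim\mathcal N(0,I)$ be independent of $\mathbf X$. In each case below, every estimator $\check\beta$ has $\|\check\beta-\beta^0\|_2\gtrsim\nu$ with probability at least $1/2$ for some $s$-sparse $\beta^0$. The same holds for the $\ell_1$ error, with $\sqrt s\,\nu$ in place of $\nu$.*

*(i) The predictors are independent standard Gaussian AR(1) processes with coefficient $h/(1+h)$, and $\nu=\sqrt{s\log(p)/(nh)}$. This design satisfies Assumptions 2 and 3 at horizon $h$ with absolute constants.*

*(ii) The predictors are independent standard Gaussian random walks, and $\nu=s\log(p)/n$.*

In example (3), Theorem 2 gives an $\ell_1$ error of order $\sqrt{\log(p)/n}$. The Lasso falls short of this by a power of $n$, even with data-dependent tuning and moderately unequal weights.

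**Proposition 4.** *Consider (3) with $p=5n$, and let $1\le\Lambda\le n^{1/5}$. With probability tending to one, the following holds simultaneously for all weights with $0<\max_j\mu_j\le\Lambda\min_j\mu_j$. Every minimiser $\check\beta$ of $\frac12\|\mathbf Y-\mathbf X\beta\|_n^2+\sum_j\mu_j|\beta_j|$ satisfies*
$$\|\check\beta-\beta^0\|_1\ge\frac{n^{-1/4}}{\Lambda\log n}.$$

Accurate coefficients do not by themselves give accurate predictions, because an error of order $n^{-1/2}$ is multiplied by a predictor of order $\sqrt n$. We therefore refit around $\hat\beta$:
$$\tilde\beta\in\arg\min_\beta\Big\{\tfrac12\|\mathbf Y-\mathbf X\beta\|_n^2+\lambda_2\|\beta-\hat\beta\|_1\Big\}.\tag{9}$$

**Theorem 5** (Prediction error). *Under the conditions of Theorem 2, set*
$$\delta_n:=\Big(\frac{s\log p}{n\sqrt h}\Big)^{2/3},\qquad\lambda_2=c_{\lambda_2}\sqrt{\frac{\log p}{n\delta_n}},$$
*for a sufficiently large constant $c_{\lambda_2}$. With high probability,*
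$$\|\mathbf X(\tilde\beta-\beta^0)\|_n^2\lesssim\delta_n\qquad\text{and}\qquad\|\tilde\beta-\beta^0\|_1\lesssim s\sqrt{\frac{\log p}{nh}}.$$

Under arbitrary cointegration, $\delta_n=\{s\log(p)/n\}^{2/3}$, which is fast enough for the inference in Section 4. When $h\asymp n/(s\log p)$, we have $\delta_n\asymp s\log(p)/n$.

### 3.1 Vector autoregressions

Consider (2) in $\mathbb R^p$, with $L$ constant and $x_t=0$ for $t\le0$. Let $\mathcal A(z):=I-\sum_rA_rz^r$ and $\mathcal G_t:=\sigma(w_1,\dots,w_t)$.

**Assumption 4.** There is a constant $K\ge1$ such that:

(i) $\mathbb E(e^{u^\top w_t}\mid\mathcal G_{t-1})\le e^{K\|u\|_2^2/2}$ for all $u$, and $\operatorname{Var}(w_t\mid\mathcal G_{t-1})\succeq K^{-1}I$;

(ii) for $|z|\le e^{-K/n}$, the matrix $\mathcal A(z)$ is invertible and each row of $(1-z)\mathcal A(z)^{-1}$ has $\ell_2$ norm at most $K$;

(iii) $\sum_r\|A_r\|_{\rm op}\le K$.

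The stationary theory bounds $\mathcal A(z)^{-1}$ itself. The extra factor $1-z$ admits any number of roots at or near one, with no gap between them. For instance, when $L=1$, condition (ii) holds for every $A_1=PDP^{-1}$ with $P$ well conditioned and $D$ diagonal with entries in $[0,1]$.

**Corollary 6.** *Suppose Assumption 4 holds, where (iii) may be omitted if $L=1$. Suppose each row of $(A_1,\dots,A_L)$ is $s$-sparse and $s\log p\le cn$ for a sufficiently small constant $c$. Given $x_1,\dots,x_{n+1}$, apply (5) to each equation, tuned as in Theorem 2 with $h=1$. With high probability, every row is estimated with $\ell_2$ error at most $\eta:=C\sqrt{s\log(p)/n}$. After estimates of magnitude at most $\eta$ are set to zero, the following also hold.*

*(i) No zero coefficient is selected, and every coefficient of magnitude above $2\eta$ is selected.*

*(ii) Suppose the columns of each $A_r$ are also $s$-sparse, and the non-zero singular values of $\mathcal A(1)$ exceed $4Ls\eta$. Then the cointegration rank, $\operatorname{rank}\mathcal A(1)$, equals the number of singular values of the estimate of $\mathcal A(1)$ that exceed $2Ls\eta$.*

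### 3.2 Higher orders of integration

Suppose now that the predictors must be differenced a constant number $d\ge2$ of times. Set $H:=\lfloor\{n/(s\log p)\}^{1/(2d-1)}\rfloor$, and define $\psi$ using
$$\mathbf Z:=\big\{\nabla(I-M_H)^{d-1}+dH^{-1}I\big\}\mathbf X.\tag{10}$$

**Theorem 7.** *Suppose Assumption 1 holds and $\nabla^{d-1}\mathbf X$ satisfies Assumptions 2 and 3 at horizon one. Let $s\log p\le cn$ and $\lambda_1=c_{\lambda_1}/(H\sqrt s)$, with the constant $c$ sufficiently small and $c_{\lambda_1}$ sufficiently large. Then (8) is convex, its minimisers are the solutions of (6), and these exist. With high probability, each satisfies*
$$\|\hat\beta-\beta^0\|_2\lesssim\{s\log(p)/n\}^{1/(2d-1)}.$$

Thus $s\log p=o(n)$ suffices for consistency at every fixed order of integration.

## 4 Testing for edges in a Granger causal graph

We now single out a predictor $W_t$ and suppose that
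$$Y_t=\theta W_t+X_t^\top\beta^0+\varepsilon_t,\qquad W_t=X_t^\top\beta^W+\varepsilon^W_t.\tag{11}$$
In this section, $s$ bounds the size of the union of the supports of $\beta^0$ and $\beta^W$. We use residual-on-residual regression (Robinson, 1988), studentised much as in the generalised covariance measure of Shah and Peters (2020):

1. Regress each of $\mathbf Y$ and $\mathbf W$ on $\mathbf X$, using (5) followed by (9). Call the residual vectors $\hat\zeta$ and $\hat\varepsilon^W$.
2. Compute
$$\hat\theta:=\frac{\sum_t\hat\zeta_t\hat\varepsilon^W_t}{\sum_t(\hat\varepsilon_t^W)^2},\qquad\widehat{\rm se}:=\frac{\{\sum_t(\hat\zeta_t-\hat\theta\hat\varepsilon^W_t)^2(\hat\varepsilon_t^W)^2\}^{1/2}}{\sum_t(\hat\varepsilon_t^W)^2}.$$
3. Reject $\theta=0$ at level $\alpha$ if $|\hat\theta|/\widehat{\rm se}$ exceeds the $1-\alpha/2$ standard Gaussian quantile.

**Theorem 8.** *Consider a sequence of models (11) with $|\theta|\lesssim1$. Suppose that $\mathbf X$, $h$ and the tuning parameters are as in Theorem 5. Suppose $\varepsilon$ satisfies Assumption 1 with predictors $(X_t,W_t)$, and $\varepsilon^W$ satisfies it with predictors $X_t$ and a possibly different filtration. Suppose also that, for deterministic $\tau,\tau_W\asymp1$,*
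$$\frac1n\sum_t(\varepsilon_t\varepsilon_t^W)^2=\tau^2+o_P(1),\qquad\frac1n\sum_t(\varepsilon_t^W)^2=\tau_W^2+o_P(1).$$
*If $s\log p=o(n^{1/4}\sqrt h)$, then $(\hat\theta-\theta)/\widehat{\rm se}\to\mathcal N(0,1)$ in distribution, and $\sqrt n\,\widehat{\rm se}=\tau/\tau_W^2+o_P(1)$.*

The theorem applies to every entry $\theta=(A_q)_{ik}$ of a VAR that satisfies Assumption 4 and has independent $\mathcal N(0,\Sigma)$ innovations. Take $Y_t=x_{qt+1,i}$ and $W_t=x_{qt+1-q,k}$, and let $X_t$ consist of the other coordinates of $(x_{qt},\dots,x_{qt-q-L+1})$. The additional lags are a form of the lag augmentation of Toda and Yamamoto (1995).

Section D checks the conditions. It also shows that $s\lesssim s_0^3$ if the rows and columns of $\Sigma^{-1}$ and of each $A_r$ are $s_0$-sparse. A Bonferroni correction over $q=1,\dots,L$ then tests whether series $k$ Granger causes series $i$. No unit root or cointegration pre-test is involved.

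## 5 On the restricted eigenvalue condition

Sparse instrumental variable methods usually have to assume that $\mathbf Z^\top\mathbf X/n$ is well behaved. With unit roots this matrix does not concentrate, even in dimension one. Inequality (7) removes the need to study it, since a lower bound on $\|\mathbf Zv\|_n$ is enough.

**Theorem 9.** *Under Assumptions 2 and 3, there are constants $c,\kappa,C>0$ such that, if $h\log p\le cn$, then with high probability $\mathbf Z=(I-M_h)\mathbf X$ satisfies*
$$\|\mathbf Zv\|_n^2\ge h\Big(\kappa\|v\|_2^2-C\,\frac{h\log p}{n}\|v\|_1^2\Big)\qquad\text{for all }v\in\mathbb R^p.\tag{12}$$

The proof combines a martingale small-ball argument (Simchowitz et al., 2018) with Maurey sparsification, as used by Oliveira (2016) and Lecué and Mendelson (2017). It needs no mixing condition. Our last result verifies the assumptions for autoregressive designs.

**Proposition 10.** *Let $d,q,J\in\mathbb N$ be constants, and suppose Assumption 4 holds with $(1-z)^d$ in place of $1-z$.*

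*(i) If $X_t$ is a fixed subvector of $(x_{qt},\dots,x_{qt-J+1})$, then $\nabla^{d-1}\mathbf X$ satisfies Assumptions 2 and 3 at horizon one. Assumption 4(iii) is not needed when $J=1$.*

*(ii) If $X_t=x_t$ and $\|\mathcal A(1)\|_{\rm op}\le K/h$, then Assumption 3 holds at horizon $h$.*

## References

Arellano, M. and Bover, O. (1995). Another look at the instrumental variable estimation of error-components models. *J. Econometrics* 68.

Basu, S. and Michailidis, G. (2015). Regularized estimation in sparse high-dimensional time series models. *Ann. Statist.* 43.

Ćevid, D., Bühlmann, P. and Meinshausen, N. (2020). Spectral deconfounding via perturbed sparse linear models. *J. Mach. Learn. Res.* 21.

Chen, H., Liao, C., Mei, Z. and Shi, Z. (2026). Cointegrated regressors: where folded concave penalties go beyond LASSO. arXiv:2610.14617.

Chernozhukov, V., Hansen, C. and Liao, Y. (2017). A lava attack on the recovery of sums of dense and sparse signals. *Ann. Statist.* 45.

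Cottle, R., Pang, J.-S. and Stone, R. (1992). *The Linear Complementarity Problem.* Academic Press.

Engle, R. and Granger, C. (1987). Co-integration and error correction: representation, estimation, and testing. *Econometrica* 55.

Fattahi, S., Matni, N. and Sojoudi, S. (2019). Learning sparse dynamical systems from a single sample trajectory. arXiv:1904.09396.

Gao, Z., Lee, J. H., Mei, Z. and Shi, Z. (2024). LASSO inference for high dimensional predictive regressions. arXiv:2409.10030.

Hecq, A., Margaritella, L. and Smeekes, S. (2023). Inference in non-stationary high-dimensional VARs. arXiv:2302.01434.

Hsu, D., Kakade, S. and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. *Electron. Commun. Probab.* 17.

Johansen, S. (1991). Estimation and hypothesis testing of cointegration vectors in Gaussian vector autoregressive models. *Econometrica* 59.

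Johns, J., Painter-Wakefield, C. and Parr, R. (2010). Linear complementarity for regularized policy evaluation and improvement. *NeurIPS.*

Juditsky, A. and Nemirovski, A. (2019). Signal recovery by stochastic optimization. *Autom. Remote Control* 80.

Kock, A. and Callot, L. (2015). Oracle inequalities for high dimensional vector autoregressions. *J. Econometrics* 186.

Kolter, J. Z. and Ng, A. (2009). Regularization and feature selection in least-squares temporal difference learning. *ICML.*

Lecué, G. and Mendelson, S. (2017). Sparse recovery under weak moment assumptions. *J. Eur. Math. Soc.* 19.

Liang, C. and Schienle, M. (2019). Determination of vector error correction models in high dimensions. *J. Econometrics* 208.

Ljung, L. (1977). On positive real transfer functions and the convergence of some recursive schemes. *IEEE Trans. Automat. Control* 22.

McLeish, D. (1974). Dependent central limit theorems and invariance principles. *Ann. Probab.* 2.

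Mei, Z. and Shi, Z. (2024). On LASSO for high dimensional predictive regression. *J. Econometrics* 242.

Oliveira, R. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. *Probab. Theory Related Fields* 166.

Phillips, P. (1987). Time series regression with a unit root. *Econometrica* 55.

Phillips, P. and Magdalinos, T. (2009). Econometric inference in the vicinity of unity. Working paper, Singapore Management University.

Rigollet, P. and Hütter, J.-C. (2023). *High-Dimensional Statistics.* Lecture notes.

Robinson, P. (1988). Root-N-consistent semiparametric regression. *Econometrica* 56.

Shah, R. and Peters, J. (2020). The hardness of conditional independence testing and the generalised covariance measure. *Ann. Statist.* 48.

Simchowitz, M., Mania, H., Tu, S., Jordan, M. and Recht, B. (2018). Learning without mixing: towards a sharp analysis of linear system identification. *COLT.*

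Smeekes, S. and Wijler, E. (2021). An automated approach towards sparse single-equation cointegration modelling. *J. Econometrics* 221.

Toda, H. and Yamamoto, T. (1995). Statistical inference in vector autoregressions with possibly integrated processes. *J. Econometrics* 66.

Wang, Y. and Shah, R. (2025). Latent confounding in high-dimensional nonlinear models. arXiv:2508.06274.

Wijler, E. (2022). A restricted eigenvalue condition for unit-root non-stationary data. arXiv:2208.12990.

# Supplementary material

Section A proves Proposition 1. Sections B, C and D treat estimation, prediction and inference. Section E proves the results of Section 5, using only Lemmas 11 and 12 from earlier sections. Section F proves the lower bounds.

## A Proof of Proposition 1

**Lemma 11.** *For $h\in\mathbb N$, $M=M_h$ and $u\in\mathbb R^n$:*

*(i) $\|M\|_{\rm op}\le1$ and $\|M\|_{\rm F}^2\le n/(2h+1)$;*

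*(ii) $u^\top\nabla u\ge\frac12\|\nabla u\|_2^2$ and $u^\top(I-M)u\ge\|(I-M)u\|_2^2$, so in particular $\|I-M\|_{\rm op}\le1$;*

*(iii) $\|(I-B^h)u\|_2\le3\|(I-M)u\|_2$.*

*Proof.* With $\rho=h/(1+h)$ we have $M=(1-\rho)\sum_{k\ge0}\rho^kB^k$. This gives (i), because $(1-\rho)^2/(1-\rho^2)=1/(2h+1)$.

Summation by parts gives $2u^\top\nabla u=\|\nabla u\|_2^2+u_n^2$. Put $y=Mu$ and $z=u-y=h\nabla y$. Then
$$u^\top z=\|z\|_2^2+h\,y^\top\nabla y\ge\|z\|_2^2,$$
which proves (ii). Finally,
$$(I-B^h)u=(I-B^h)z+h^{-1}(I+B+\dots+B^{h-1})z,$$
which proves (iii). ∎

Inequality (7) is Lemma 11(ii) with $u=\mathbf Xv$. For the rest of the proposition we use only the following consequence, where $G:=\mathbf Z^\top\mathbf X/n$:
$$v^\top Gv\ge0\text{ for all }v,\text{ with equality only if }\mathbf Zv=0.\tag{13}$$

The objective of (8) is $\lambda_1\|\beta\|_1-\beta^\top\mathbf Z^\top\mathbf Y/n+\beta^\top G\beta$, so it is convex. It is non-negative on the feasible set, and it vanishes there exactly when (6) holds. It remains to show that the value zero is attained.

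If $G^\top v=0$, then $\mathbf Zv=0$ by (13). Hence $\mathbf Z^\top\mathbf Y$ is orthogonal to $\ker G^\top$, and the equation $\psi(\beta)=0$ has a solution. For $y=(\beta^+,\beta^-)$ and $\beta=\beta^+-\beta^-$, define the affine map
$$F(y):=\big(\lambda_1\mathbf 1-\psi(\beta),\ \lambda_1\mathbf 1+\psi(\beta)\big).$$
Its linear part has quadratic form $\beta^\top G\beta\ge0$, and we have just shown that $F(y)\ge0$ for some $y\ge0$.

A feasible linear complementarity problem whose matrix is positive semi-definite, though not necessarily symmetric, has a solution (Cottle et al., 1992, Theorem 3.1.2). So there is $y\ge0$ with $F(y)\ge0$ and $y^\top F(y)=0$. The corresponding $\beta$ is feasible for (8), and $\beta^\top\psi(\beta)=\lambda_1\mathbf 1^\top y\ge\lambda_1\|\beta\|_1$. ∎

## B Proofs of the estimation results

We use the following consequence of Hsu et al. (2012, Theorem 2.1). If $\mathbb Ee^{u^\top\xi}\le e^{\sigma^2\|u\|_2^2/2}$ for all $u$, then for every fixed matrix $T$ and every $x>0$,
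$$\mathbb P\big\{\|T\xi\|_2^2>\sigma^2(2\|T\|_{\rm F}^2+3\|T\|_{\rm op}^2\,x)\big\}\le e^{-x}.\tag{14}$$

**Lemma 12.** *Let $d\ge1$ be a constant and suppose $\nabla^{d-1}\mathbf X$ satisfies Assumption 2. Let $H\le n/\log p$ be a positive integer, and put $\mathbf V:=(I-M_H)^d\mathbf X$. With high probability,*

*(i) $\max_j\|\mathbf V_j\|_n^2\lesssim H^{2d-1}$.*

*If Assumption 1 also holds, then with high probability,*

*(ii) $\|\mathbf V^\top\boldsymbol\varepsilon\|_\infty/n\lesssim\sqrt{H^{2d-1}\log(p)/n}$;*

*(iii) $|\boldsymbol\varepsilon^\top\mathbf Xv|/n\lesssim H^{-1/2}\|\mathbf Xv\|_n+\sqrt{H^{2d-1}\log(p)/n}\,\|v\|_1$ for all $v\in\mathbb R^p$.*

*Proof.* Write $M=M_H$ and $x=(m+1)\log p$. We have $\mathbf V_j=H^dM^d\nabla^d\mathbf X_j$. By (14) and Lemma 11(i), outside an event of probability $e^{-x}$,
$$\|\mathbf V_j\|_2^2\le\sigma_x^2H^{2d}(n/H+3x)\le D:=CnH^{2d-1}.$$
A union bound over $j$ gives (i).

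The entry $V_{tj}$ is $\mathcal F_{t-1}$-measurable, so $\exp(a\mathbf V_j^\top\boldsymbol\varepsilon-a^2\sigma^2\|\mathbf V_j\|_2^2/2)$ has mean at most one for every $a$. Markov's inequality gives
$$\mathbb P\big(|\mathbf V_j^\top\boldsymbol\varepsilon|>\sigma\sqrt{2Dx},\ \|\mathbf V_j\|_2^2\le D\big)\le2e^{-x},$$
and (ii) follows.

For (iii), let $b^0:=M^\top\boldsymbol\varepsilon$. This is the oracle dense fit $b(\beta^0)$ with ridge parameter $H$. Since $I=(I-M)^d+M\sum_{r=0}^{d-1}(I-M)^r$,
$$\boldsymbol\varepsilon^\top\mathbf Xv=\boldsymbol\varepsilon^\top\mathbf Vv+(b^0)^\top\sum_{r=0}^{d-1}(I-M)^r\mathbf Xv .$$
The first term is controlled by (ii). By Lemma 11(ii), the second has absolute value at most $d\|b^0\|_2\|\mathbf Xv\|_2$. Iterated conditioning shows that (14) applies to $\boldsymbol\varepsilon$. Hence, with high probability, $\|b^0\|_2^2\le\sigma^2(n/H+3x)\lesssim n/H$. ∎

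### B.1 Proof of Theorem 2

Work on the events of Theorem 9 and of Lemma 12 with $d=1$ and $H=h$. For $c_{\lambda_1}$ large, $\|\mathbf Z^\top\boldsymbol\varepsilon\|_\infty/n\le\lambda_1/2$. Let $\Delta=\hat\beta-\beta^0$. By (6),
$$\frac1n\Delta^\top\mathbf Z^\top(\boldsymbol\varepsilon-\mathbf X\Delta)=\Delta^\top\psi(\hat\beta)\ge\lambda_1(\|\hat\beta\|_1-\|\beta^0\|_1)\ge\lambda_1(\|\Delta\|_1-2\|\Delta_S\|_1).\tag{15}$$
Combining this with (7) gives
$$\|\mathbf Z\Delta\|_n^2+\frac{\lambda_1}2\|\Delta\|_1\le2\lambda_1\sqrt s\,\|\Delta\|_2.$$
In particular, $\|\Delta\|_1\le4\sqrt s\|\Delta\|_2$. For $c$ small, (12) then yields $\|\mathbf Z\Delta\|_n^2\ge h\kappa\|\Delta\|_2^2/2$. Therefore $\|\Delta\|_2\le4\lambda_1\sqrt s/(\kappa h)$, and both bounds follow. ∎

*Trends and intercepts.* For $h=1$, Lemma 11 gives
$$\|\nabla u\|_2/3\le\|(I-M_1)u\|_2\le\|\nabla u\|_2 .$$
Assumption 2 enters Lemma 12(ii) and Theorem 9 only through Lemma 12(i). It can therefore be replaced by the condition that $\max_j\|\nabla\mathbf X_j\|_n\lesssim1$ with high probability, which allows bounded slopes.

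Next, suppose $X_t':=X_t-X_1$ meets the conditions, and let $\mathbf X''$ have rows $(\sqrt n,X_t')$. Then $\|\nabla\mathbf X''(v_0,v)\|_n^2=v_0^2+\|\nabla\mathbf X'v\|_n^2$. So Lemma 12(i) and (12) pass from $\mathbf X'$ to $\mathbf X''$ with different constants. The proof above then applies, with the intercept as one more non-zero coefficient.

### B.2 Proof of Corollary 6

For equation $i$, take $Y_t=x_{t+1,i}$, $X_t=(x_t,\dots,x_{t-L+1})$ and $\mathcal F_t=\mathcal G_{t+1}$. Proposition 10(i) verifies the design assumptions. Theorem 2, with $m+1$ in place of $m$, and a union bound over $i$ give the first claim.

Every entry therefore has error at most $\eta$, which proves (i). After thresholding, the error in $A_r$ is supported on the support of $A_r$ and has entries of magnitude at most $2\eta$. Under the conditions of (ii), its absolute row and column sums are at most $2s\eta$, and hence so is its operator norm. Weyl's inequality for singular values gives (ii). ∎

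### B.3 Proof of Theorem 7

Let $M=M_H$, and let $\Phi$ be the matrix in braces in (10). Since $\nabla M=(I-M)/H$,
$$\Phi=\nabla-\frac1H\sum_{r=1}^{d-1}(I-M)^r+\frac dHI .$$
Lemma 11(ii) now gives
$$u^\top\Phi u\ge\tfrac12\|\nabla u\|_2^2+H^{-1}\|u\|_2^2.\tag{16}$$
Thus (13) holds, and Section A gives the claims about (8).

Apply Lemma 12(ii) to $\nabla\mathbf X$ with order $d-1$, and Lemma 12(iii) to $\mathbf X$ with order $d$. Since $\sqrt{H^{2d-3}\log(p)/n}\le1/(H\sqrt s)$, with high probability
$$|\boldsymbol\varepsilon^\top\mathbf Zv|/n\le CH^{-3/2}\|\mathbf Xv\|_n+\tfrac12\lambda_1\|v\|_1\qquad\text{for all }v .$$
Insert this and (16) into (15), and use $CH^{-3/2}\|\mathbf X\Delta\|_n\le H^{-1}\|\mathbf X\Delta\|_n^2+C^2H^{-2}/4$. We obtain
$$\|\nabla\mathbf X\Delta\|_n^2+\lambda_1\|\Delta\|_1\le C^2H^{-2}+4\lambda_1\sqrt s\,\|\Delta\|_2.\tag{17}$$

We have $\|M_1\nabla^d\mathbf X\Delta\|_n\le2^{d-1}\|\nabla\mathbf X\Delta\|_n$. So Theorem 9, applied to $\nabla^{d-1}\mathbf X$ with $h=1$, gives
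$$\|\Delta\|_2\le C'\big(\|\nabla\mathbf X\Delta\|_n+\sqrt{\log(p)/n}\,\|\Delta\|_1\big).\tag{18}$$
Substitute (18) into (17). For $c$ small, the $\ell_1$ term is absorbed on the left. Since $\lambda_1\sqrt s\asymp1/H$, we get $\|\nabla\mathbf X\Delta\|_n\lesssim1/H$ and $\|\Delta\|_1\lesssim\sqrt s/H$. Then (18) gives $\|\Delta\|_2\lesssim1/H$. ∎

## C Analysis of the prediction error

We prove Theorem 5. Let $H=\lfloor1/\delta_n\rfloor$. Taking $c\le1$, the condition $hs\log p\le cn$ gives $1\le H\le n/\log p$. By Lemma 12(iii) with $d=1$, for $c_{\lambda_2}$ large, with high probability
$$|\boldsymbol\varepsilon^\top\mathbf Xv|/n\le C\sqrt{\delta_n}\,\|\mathbf Xv\|_n+\tfrac12\lambda_2\|v\|_1\qquad\text{for all }v.\tag{19}$$
Put $R=\|\hat\beta-\beta^0\|_1$ and $\Delta=\tilde\beta-\beta^0$. Theorem 2 gives
$$\lambda_2R\lesssim\delta_n^{-1/2}\,\frac{s\log p}{n\sqrt h}=\delta_n .$$
Comparing the objective (9) at $\tilde\beta$ and at $\beta^0$ gives
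$$\tfrac12\|\mathbf X\Delta\|_n^2+\lambda_2(\|\Delta\|_1-R)\le\boldsymbol\varepsilon^\top\mathbf X\Delta/n+\lambda_2R .$$
Together with (19), this yields
$$\tfrac14\|\mathbf X\Delta\|_n^2+\tfrac12\lambda_2\|\Delta\|_1\le C^2\delta_n+2\lambda_2R\lesssim\delta_n.\tag{20}$$
Both claims follow, since $\delta_n/\lambda_2\asymp s\sqrt{\log(p)/(nh)}$. ∎

## D Proof of Theorem 8

The regression of $Y_t$ on $X_t$ has the $s$-sparse coefficient vector $\beta^0+\theta\beta^W$ and error $\zeta=\varepsilon+\theta\varepsilon^W$. The proofs of Theorems 2 and 5 use the errors only through Lemma 12(ii) and (iii). These bounds hold for $\varepsilon$ and $\varepsilon^W$, and so for $\zeta$ by the triangle inequality. Hence (20) holds for both regressions.

Write $\hat\varepsilon^W=\varepsilon^W-f^W$ and $\bar\varepsilon:=\hat\zeta-\theta\hat\varepsilon^W=\varepsilon-f$. With high probability, each of $f$ and $f^W$ has the form $\mathbf Xv$ with $\|\mathbf Xv\|_n^2+\lambda_2\|v\|_1\lesssim\delta_n$. The sparsity condition says that $n\delta_n=o(\sqrt n)$. Applying (19) to both errors therefore gives
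$$\|f\|_2^2+\|f^W\|_2^2+|f^\top\varepsilon^W|+|\varepsilon^\top f^W|=o_P(\sqrt n).$$
It follows that $\|\hat\varepsilon^W\|_n^2=\tau_W^2+o_P(1)$, and
$$\sqrt n(\hat\theta-\theta)=\frac{n^{-1/2}\,\bar\varepsilon^\top\hat\varepsilon^W}{\|\hat\varepsilon^W\|_n^2}=\frac{n^{-1/2}\sum_t\varepsilon_t\varepsilon_t^W+o_P(1)}{\tau_W^2+o_P(1)}.$$

The variables $D_t=\varepsilon_t\varepsilon^W_t/(\tau\sqrt n)$ are martingale differences, because $\varepsilon_t^W$ is $\mathcal F_{t-1}$-measurable. The products $\varepsilon_t\varepsilon_t^W$ have bounded fourth moments, so $\mathbb E\max_tD_t^2\to0$. Also $\sum_tD_t^2\to1$ in probability. These two conditions imply $\sum_tD_t\to\mathcal N(0,1)$ in distribution (McLeish, 1974, Theorem 2.3).

For the standard error, let $\circ$ denote the entrywise product. The sup norms of $\varepsilon$ and $\varepsilon^W$ are $O_P(\sqrt{\log n})$, so
$$\|\bar\varepsilon\circ\hat\varepsilon^W-\varepsilon\circ\varepsilon^W\|_2\le\|\varepsilon\|_\infty\|f^W\|_2+\|\varepsilon^W\|_\infty\|f\|_2+\|f\|_2\|f^W\|_2=o_P(\sqrt n).$$
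Replacing $\theta$ by $\hat\theta$ in $\bar\varepsilon$ contributes at most $|\hat\theta-\theta|\,\|\hat\varepsilon^W\|_\infty\|\hat\varepsilon^W\|_2=o_P(n^{1/4})$. The numerator of $\widehat{\rm se}$ is therefore $\sqrt n\{\tau+o_P(1)\}$, and both claims follow. ∎

*Verification for Gaussian VARs.* Proposition 10(i), with $J=q+L$, covers the design. Assumption 1 holds for $\varepsilon_t=w_{qt+1,i}$ with $\mathcal F_{t-1}=\mathcal G_{qt}$.

For $\varepsilon^W$, let $\mathcal F^W_{t-1}$ be generated by all coordinates of $x_1,\dots,x_{qt}$ other than $W_t$. Then $\mathcal F_{t-1}^W\subseteq\mathcal G_{qt}\subseteq\mathcal F_t^W$. The joint density of $x_1,\dots,x_{qt}$ is proportional to $\exp(-\frac12\sum_uw_u^\top\Sigma^{-1}w_u)$. The variable $W_t$ enters it only through $w_{qt+1-q+r}$ for $0\le r<q$, with coefficients $a_0=e_k$ and $a_r=-A_re_k$ for $r\geq1$.

Given $\mathcal F^W_{t-1}$, the variable $W_t$ is therefore Gaussian with precision $\omega=\sum_{r<q}a_r^\top\Sigma^{-1}a_r\asymp1$, and
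$$\varepsilon_t^W:=W_t-\mathbb E(W_t\mid\mathcal F_{t-1}^W)=\omega^{-1}\sum_{r=0}^{q-1}a_r^\top\Sigma^{-1}w_{qt+1-q+r}.$$
Substituting (2) for the innovations writes this as $W_t-X_t^\top\beta^W$. The vector $\beta^W$ does not depend on $t$ and has $O(s_0^3)$ non-zero entries. Finally, the pairs $(\varepsilon_t,\varepsilon^W_t)$ are stationary, Gaussian and 1-dependent, and the two components of each pair are independent. Chebyshev's inequality gives the two conditions on empirical moments.

## E Proofs for Section 5

### E.1 Proof of Theorem 9

*A fixed direction.* Fix a unit vector $v$, and let $I_t$ be the indicator of $|v^\top(X_t-X_{t-h})|\ge c_0\sqrt h$. Put $N=\lfloor n/(\ell h)\rfloor-1$, so that $N\ge n/(2\ell h)$ for $c$ small. For $a=1,\dots,\ell h$, let $N_a=\sum_{i=1}^NI_{a+i\ell h}$.

Assumption 3 and iterated conditioning give $\mathbb Ee^{-N_a}\le e^{-c_0N/2}$. By Jensen's inequality, the same bound holds for the average $\bar N$ of the $N_a$. Hence $\bar N\ge c_0N/4$ outside an event of probability $e^{-c_0N/4}$, and in that case $\|(I-B^h)\mathbf Xv\|_2^2\ge c_0^3nh/8$. Setting $\kappa_0=c_0^3/72$, Lemma 11(iii) gives
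$$\mathbb P\big(\|\mathbf Zv\|_n^2<\kappa_0h\big)\le e^{-c_0n/(8\ell h)}.\tag{21}$$

*Sparse directions.* By Lemma 12(i), with high probability $\max_j\|\mathbf Z_j\|_n^2\le C_0h$ for a constant $C_0\ge1$. Let $k=\lfloor c_1n/(h\log p)\rfloor$ and $\epsilon=\frac12\sqrt{\kappa_0/(C_0k)}$. For each support of size $k$, take an $\epsilon$-net of the corresponding unit sphere.

Since $k\le p$, these nets can be chosen to have at most $p^k(3/\epsilon)^k\le e^{C_1k\log p}$ points in total. Choose $c_1\le c_0/(16\ell C_1)$ small, and then $c$ small enough that $k\ge1$ and $e^{-c_0n/(16\ell h)}\le p^{-m}$. By (21), with high probability $\|\mathbf Zv\|_n^2\ge\kappa_0h$ at every net point. Any $k$-sparse $u$ has $\|\mathbf Zu\|_n\le\sqrt{C_0hk}\,\|u\|_2$. Therefore
$$\|\mathbf Zv\|_n^2\ge\kappa_0h\|v\|_2^2/4\qquad\text{for all $k$-sparse }v.$$

*All directions.* Fix the data in this event, and let $v\ne0$. Let $\tilde v$ be the average of $k$ independent vectors, each equal to $\|v\|_1\operatorname{sgn}(v_j)e_j$ with probability $|v_j|/\|v\|_1$. Then $\tilde v$ is $k$-sparse with mean $v$, so
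$$\frac{\kappa_0h}4\|v\|_2^2\le\frac{\kappa_0h}4\,\mathbb E\|\tilde v\|_2^2\le\mathbb E\|\mathbf Z\tilde v\|_n^2\le\|\mathbf Zv\|_n^2+\frac{C_0h}k\|v\|_1^2 .$$
Since $k\ge c_1n/(2h\log p)$, this is (12). ∎

### E.2 Proof of Proposition 10

*Assumption 2.* By iterated conditioning, the stacked innovations form a sub-Gaussian vector with variance proxy $K$. The $d$th differences of series $j$, up to time $qn$, are the image of this vector under a block lower triangular Toeplitz matrix $T$ with symbol $e_j^\top(1-z)^d\mathcal A(z)^{-1}$.

Rescaling time $u$ by $e^{-Ku/n}$ in both the input and the output replaces $z$ by $e^{-K/n}z$ in the symbol. The rescaled matrix has norm at most $K$, by Assumption 4(ii) and Parseval's identity. Hence $\|T\|_{\rm op}\le Ke^{qK}$. Each column of $\nabla^d\mathbf X$ is obtained from such a vector of differences by applying the filter $(1+z+\dots+z^{q-1})^d$, shifting and selecting coordinates. This map has norm at most $q^d$, so Assumption 2 holds.

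*A small-ball bound.* Let $\xi=\sum_{u>u_0}a_u^\top w_u$ be a finite sum with deterministic coefficients $a=(a_u)$, and let $\mu$ be $\mathcal G_{u_0}$-measurable. Conditionally on $\mathcal G_{u_0}$, the variable $\mu+\xi$ has second moment at least $\mu^2+\|a\|_2^2/K$ and fourth moment at most $C(\mu^2+\|a\|_2^2)^2$. The Paley–Zygmund inequality gives a constant $c'>0$ with
$$\mathbb P\big(|\mu+\xi|\ge c'\|a\|_2\;\big|\;\mathcal G_{u_0}\big)\ge c'.\tag{22}$$

*Assumption 3 in (i).* Pad a unit vector $v$ with zeros to give $(v_0,\dots,v_{J-1})$, and let $D=J+qd$. Then
$$(\nabla^d\mathbf Xv)_t=\sum_{r=0}^{D-1}\alpha_r^\top x_{qt-r},\qquad\text{where}\quad\sum_r\alpha_rz^r=(1-z^q)^d\sum_rv_rz^r .$$
The first $J$ blocks of $\alpha$ are obtained from those of $v$ by a fixed $J\times J$ unit triangular matrix, so $\|\alpha\|_2\gtrsim1$.

For $t>D$, equation (2) gives $(w_{qt-r})_{r<D}=U(x_{qt-r})_{r<D}$ up to a $\mathcal G_{qt-D}$-measurable term. Here $U$ is block unit triangular and $\|U\|_{\rm op}\le1+K$. So (22) applies with $u_0=qt-D$ and $a=U^{-\top}\alpha$, and $\|a\|_2\ge\|\alpha\|_2/(1+K)$. Since $X_1,\dots,X_{t-D}$ are $\mathcal G_{qt-D}$-measurable, Assumption 3 holds with $\ell=D$.

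If $J=1$, then $(\nabla^d\mathbf Xv)_t-v_0^\top w_{qt}$ is $\mathcal G_{qt-1}$-measurable. In that case (22) applies directly, without Assumption 4(iii).

*Part (ii).* Write $w_u=\mathcal A(1)x_u+\sum_rA_r(x_u-x_{u-r})$. Up to a $\mathcal G_{t-h}$-measurable term, the vector $(w_u)_{t-h<u\le t}$ is thus a block unit triangular matrix $U$ applied to $(x_u-x_{u-1})_{t-h<u\le t}$. We have $\|U\|_{\rm op}\le h\|\mathcal A(1)\|_{\rm op}+LK\lesssim1$. As a function of these increments, $v^\top(x_t-x_{t-h})$ has a coefficient vector of norm $\sqrt h$. So (22) applies with $\|a\|_2\gtrsim\sqrt h$, and Assumption 3 holds with $\ell=1$. ∎

## F Proofs of the lower bounds

### F.1 Proof of Proposition 3

In both cases $\mathbf X_j=Tg_j$ for independent $g_j\sim\mathcal N(0,I_n)$, with $T=(1+h)M_h$ in (i) and $T=\nabla^{-1}$ in (ii).

In case (i), $\nabla T=(1+h^{-1})(I-M_h)$ has norm at most two, which gives Assumption 2. Given $X_1,\dots,X_{t-h}$, the variable $v^\top X_t$ is Gaussian with variance $\sum_{i=0}^{h-1}\{h/(1+h)\}^{2i}\ge h/e^2$, which gives Assumption 3.

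For $s\le p/8$, there are $N$ binary vectors of weight $s$ with pairwise Hamming distance at least $s/2$, where $\log N\ge\frac s8\log(1+\frac p{2s})$. This is the sparse Varshamov–Gilbert lemma (Rigollet and Hütter, 2023). Here $\log N\gtrsim s\log p$. Rescale these vectors to have $\ell_2$ norm $r$. They are then separated by $r/\sqrt2$ in $\ell_2$ and by $r\sqrt s/2$ in $\ell_1$.

Draw $\beta^0$ uniformly from this set. Then $\mathbf Y$ has second moment matrix $\Gamma=I+r^2TT^\top$. The mutual information $\mathcal I$ between $\beta^0$ and the data satisfies
$$\mathcal I\le\mathbb E\,{\rm KL}\big\{\mathcal N(\mathbf X\beta^0,I)\,\|\,\mathcal N(0,\Gamma)\big\}=\tfrac12\log\det\Gamma.$$
In case (i), this is at most $r^2\|T\|_{\rm F}^2/2\le r^2nh$. In case (ii), we use $\det\nabla=1$ and $\nabla+\nabla^\top\succeq0$ to get
$$\det\Gamma=\det(\nabla\nabla^\top+r^2I)\le\det\{(\nabla+rI)(\nabla+rI)^\top\}=(1+r)^{2n},$$
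so $\mathcal I\le nr$. In either case, taking $r$ to be a small constant multiple of $\nu$ gives $\mathcal I\le\frac14\log N$. Fano's inequality completes the proof once $N\ge16$. ∎

### F.2 Proof of Proposition 4

Write $g_j=(g_{tj})_{t\le n}$, $\Delta=\check\beta-\beta^0$, $\mathbf r=\boldsymbol\varepsilon-\mathbf X\Delta$ and $\mu=\max_j\mu_j$. None of the $O_P$ terms below depends on the weights. We may assume $\|\Delta\|_1<1$, so that $\check\beta_1>0>\check\beta_2$.

*A large penalty causes bias.* The optimality conditions for the first two coordinates give $g_1^\top\mathbf r=n(\mu_1+\mu_2)\ge n\mu/\Lambda$. We have $g_1^\top\boldsymbol\varepsilon=O_P(\sqrt n)$. Given $g_1$, each $\mathbf X_j^\top g_1$ with $j\ge2$ is centred Gaussian with variance $\|\nabla^{-\top}g_1\|_2^2=O_P(n^2)$. Also $\mathbf X_1^\top g_1=\mathbf X_2^\top g_1+\|g_1\|_2^2$. Hence $\|\mathbf X^\top g_1\|_\infty=O_P(n\sqrt{\log n})$, and
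$$\mu\le O_P(1)\,\Lambda\big(n^{-1/2}+\sqrt{\log n}\,\|\Delta\|_1\big).\tag{23}$$

*A small penalty fits the noise.* The Gaussian matrix $(g_2,\dots,g_p)$ has smallest singular value $(\sqrt5-1+o_P(1))\sqrt n$, which exceeds $\sqrt p/3$ with probability tending to one. The optimality conditions give $|g_j^\top\nabla^{-\top}\mathbf r|\le n\mu$ for all $j\ge2$. Therefore $\|\nabla^{-\top}\mathbf r\|_2\le3n\mu$.

Let $H=\lfloor\sqrt n\rfloor$, and take $N=\lfloor n/(2H)\rfloor$ disjoint blocks of $2H$ consecutive times. Let $\phi_k$ have entries $H^{-1/2}\sin(\pi t/H)$, $t=1,\dots,2H$, on block $k$, and zeros elsewhere. These vectors are orthonormal. Each sums to zero and vanishes at the end of its block, so $\nabla\phi_k$ and $\nabla^{-\top}\phi_k$ are supported on that block. Their norms are at most $5/H$ and $2H$ respectively.

Let $u$ be the projection of $\boldsymbol\varepsilon$ onto the span of the $\phi_k$. Then $\|u\|_2^2\sim\chi_N^2$, so $\|u\|_2\gtrsim n^{1/4}$ with probability tending to one. By disjointness of the blocks, $\|\nabla u\|_2\le5\|u\|_2/H$ and $\|\nabla^{-\top}u\|_2\le2H\|u\|_2$. Since $u$ is independent of $\mathbf X$, we have $\|\mathbf X^\top u\|_\infty=O_P(H\sqrt{\log n})\|u\|_2$. Thus
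$$\|u\|_2^2=(\nabla u)^\top\nabla^{-\top}\mathbf r+u^\top\mathbf X\Delta\le\|u\|_2\Big\{\frac{15n\mu}H+O_P(H\sqrt{\log n})\|\Delta\|_1\Big\}.$$
Dividing by $\sqrt n\,\|u\|_2$ and using (23), we obtain
$$n^{-1/4}\le O_P(1)\,\Lambda\big(n^{-1/2}+\sqrt{\log n}\,\|\Delta\|_1\big).$$
Since $\Lambda n^{-1/2}=o(n^{-1/4})$, the result follows. ∎
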